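\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{{\mathbf L}}
\newcommand{\lk}{{\rm lk}}

\begin{document}
\title[A short proof of Chapoton's identity]
{A short proof of Chapoton's $F=M$ identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short case-free proof of the identity, conjectured by
F.~Chapoton and established by C.~A.~Athanasiadis, between the
$F$-triangle of a cluster complex and the $M$-triangle of a noncrossing
partition lattice. A product rule for functions on noncrossing partitions
shows that the two sides satisfy the same recurrences.
\end{abstract}

\maketitle

\section{The result}
\label{intro}

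Fix a finite root system $\Phi$ of rank $n$, not necessarily irreducible
or crystallographic. Write $V$ for its span, $W$ for its reflection group,
$\Phi^+$ for a positive system and $\Pi = \{\alpha_1,\dots,\alpha_n\}$ for
the simple roots. Two objects are attached to these data. One is the
cluster complex $\Delta(\Phi)$ of S.~Fomin and A.~Zelevinsky \cite{FZ}, a
simplicial complex of dimension $n-1$ whose vertices are the elements of
$\Phi_{\ge -1} = \Phi^+ \cup (-\Pi)$. The other is the noncrossing
partition lattice $\nc_W$ \cite{Be, BW1}, a graded poset of rank $n$. Both
definitions are recalled in Section \ref{pre}.

F.~Chapoton \cite{Ch} encoded each object in a polynomial. Let
$f_{k,\ell}$ count the faces of $\Delta(\Phi)$ with $k$ positive and
$\ell$ negative vertices, and let $\preceq$, $r$ and $\mu$ be the order,
the rank function and the M\"obius function of $\nc_W$. The $F$-triangle
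and the $M$-triangle are
\[ F(x,y) \ = \ \sum_{k,\ell} f_{k,\ell} \, x^k y^\ell, \qquad
   M(x,y) \ = \ \sum_{a \preceq b} \mu(a,b) \, x^{r(b)} y^{r(a)}. \]
This note gives a new proof of the following theorem of C.~A.~Athanasiadis
\cite{At}, which settled \cite[Conjecture 1]{Ch}.

\begin{theorem}
\label{thm:main}
For every finite root system $\Phi$,
\begin{equation}
(1-y)^n \, F\Bigl(\frac{x+y}{1-y}, \frac{y}{1-y}\Bigr) \ = \ M(-x,-y/x).
\label{eq:main}
\end{equation}
\end{theorem}

The argument in \cite{At} rests on three substantial results. These are
the description of the faces of $\Delta(\Phi)$ as factorizations in
$\nc_W$ \cite{BW2}, the computation of $\mu$ from an EL-shelling of
$\nc_W$ \cite{ABW}, and the equality of the $h$-vector of $\Delta(\Phi)$
with the rank numbers of $\nc_W$. The last one is the case $x=0$ of
(\ref{eq:main}); it was first checked type by type, and a case-free proof
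is the subject of \cite{ABMW}. E.~Tzanaki \cite{Tz} extended the argument
of \cite{At} to generalized cluster complexes, and C.~Krattenthaler
\cite{Kr1, Kr2} verified (\ref{eq:main}) using the classification.
P.~Biane and M.~Josuat-Verg\`es \cite{BJ} revisited Chapoton's triangles
by relating $\Delta(\Phi)$ to the intervals of two further orders on
$\nc_W$.

The proof below uses none of the three results, and it involves no
shelling and no bijection between clusters and noncrossing partitions. It
needs only the definition of $\Delta(\Phi)$ and basic facts on reflection
groups. Chapoton \cite{Ch} observed that $F$ is determined by two
recurrences over parabolic subsystems, one of them due to Fomin and
Zelevinsky \cite[Proposition 3.7]{FZ}. We derive both recurrences for $M$
from a single product rule (Proposition \ref{prop:rule}), and the theorem
follows by induction (Section \ref{proof}).

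The product rule and this use of it are the contribution of the note. The
closest earlier work is \cite{BJ}: Lemma \ref{lem:signs} is an exact form
of the relation found there between Bruhat order and the Kreweras
complement. Lemma \ref{lem:standard} is known, and is reproved for
completeness. The rotation in Lemma \ref{lem:rotate} is that of \cite{FZ},
which N.~Reading \cite{Re2} adapted to chains in $\nc_W$. Comparing
derivatives by induction on the rank is also the plan of M.~Thiel's proof
\cite{Th} of Chapoton's identity for nonnesting partitions; see \cite{DJ}
for other uses of parabolic recurrences in this area.

\section{Noncrossing partitions, a product rule and vertex links}
\label{pre}

Our reference for reflection groups is \cite[Chapter 1]{Hu}. We write
$t_\beta$ for the reflection along a root $\beta$ and $T$ for the set of
reflections in $W$.

\subsection{The lattice $\nc_W$.}
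Let $r(w)$ be the least number of reflections with product $w$. A
factorization $w = u_1 \cdots u_k$ in $W$ is \emph{reduced} if $r(w) =
\sum r(u_i)$, and $u \preceq w$ means that there is a reduced
factorization $w = uv$. In that case $v \preceq w$ too, since $w = v
(v^{-1}uv)$ and $r$ is invariant under conjugation. Split $\Pi$ into two
sets $\Pi_+$ and $\Pi_-$, each consisting of pairwise orthogonal roots,
and let $\gamma_\pm$ be the product of the reflections along $\Pi_\pm$.
Then $\gamma = \gamma_+ \gamma_-$ is a Coxeter element and $\nc_W$ is the
interval $[1,\gamma]$. Any other Coxeter element is conjugate to $\gamma$
and gives an isomorphic poset.

Put $V_w = (w-1)V$. We use the following standard facts \cite[Lemmas 2 and
3]{Ca}, \cite[Section 2]{BW1}. A factorization $w = t_{\beta_1} \cdots
t_{\beta_k}$ is reduced if and only if the $\beta_i$ are linearly
independent, and then they form a basis of $V_w$. Moreover, $t_\beta
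\preceq w$ if and only if $\beta \in V_w$. Hence $\Phi_w = \Phi \cap V_w$
is a root system of rank $r(w)$, and the interval $[1,w]$ is the same in
its reflection group $W_w$ as in $W$. Also, a Coxeter element $c$ has $V_c
= V$, so it fixes no nonzero vector. Each of its orbits therefore sums to
zero, and so
\begin{equation}
\text{every orbit of a Coxeter element on $\Phi$ contains a negative root.}
\label{eq:orbit}
\end{equation}

Give $\Phi_w$ the positive system $\Phi_w \cap \Phi^+$, and let $\ell_w$
be the resulting Coxeter length on $W_w$. Call $w$ \emph{standard} if $w =
s_1 \cdots s_k$, where $s_i = t_{\delta_i}$ and $\delta_1,\dots,\delta_k$
are the simple roots of $\Phi_w$ in some order. This is equivalent to
$\ell_w(w) = r(w)$, because a reduced factorization cannot repeat a
reflection. For such $w$, let $w_{(i)}$ be the product with $s_i$ omitted.
Then $w_{(i)} \preceq w$, and $V_{w_{(i)}}$ is spanned by the $\delta_j$
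with $j \ne i$. Consequently,
\begin{equation}
\text{if $u \preceq w_{(i)}$, then $u$ and $u^{-1}$ preserve the
$\delta_i$-coordinate on $V_w$.}
\label{eq:coord}
\end{equation}

The next lemma is deduced from \cite[Theorem 6.1]{Re1} in \cite[Section
3]{JV}. The conjugation step in our proof also appears in \cite[Section
3.1]{BJ}.

\begin{lemma}
\label{lem:standard}
If $c$ is the product of the simple reflections of $W$ in any order, then
every $w \preceq c$ is standard.
\end{lemma}
\begin{proof}
Number $\Pi$ so that $c = t_{\alpha_1} \cdots t_{\alpha_n}$ and put $s =
t_{\alpha_1}$. We claim that $w$ is standard if and only if $sws$ is. If
$\alpha_1 \notin \Phi_w$, this holds because $s$ maps the positive system
of $\Phi_w$ onto that of $\Phi_{sws}$. Otherwise $\alpha_1$ is a simple
root of $\Phi_w = \Phi_{sws}$, and $s \preceq w \preceq c$ shows that $u =
sw$ satisfies $u \preceq sc = c_{(1)}$. By (\ref{eq:coord}) both
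$u\alpha_1$ and $u^{-1}\alpha_1$ are positive. Hence $sws = us$ and $w =
su$ have the same length $\ell_w(u)+1$, which proves the claim.

We now use induction on $n$. We may assume that $w \ne c$, so that $w
\preceq t_\beta c$ for some $\beta \in \Phi^+$. If $\beta = \alpha_1$, then
$w \preceq c_{(1)}$ and the induction hypothesis applies to $W_{c_{(1)}}$.
If not, replace $(c,w,\beta)$ by $(scs,sws,s\beta)$, as the claim allows,
and repeat. This step moves the first letter of $c$ to the end and keeps
$\beta$ positive. Since $n$ steps restore $c$ and turn $\beta$ into
$c^{-1}\beta$, the process stops by (\ref{eq:orbit}).
\end{proof}

For $w \in \nc_W$, write $u \lhd w$ if $u$ is one of the $r(w)$ distinct
elements $w_{(i)}$. The positive roots of $\Phi_w$ which $w = s_1 \cdots
s_k$ makes negative are the roots $\beta_i = s_k \cdots s_{i+1} \delta_i$
\cite[Section 1.7]{Hu}, and $w t_{\beta_i} = w_{(i)}$. So for $\beta \in
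\Phi_w$,
\begin{equation}
w t_\beta \lhd w \quad \Longleftrightarrow \quad
\text{$\beta$ and $w\beta$ have opposite signs.}
\label{eq:test}
\end{equation}
In particular $\lhd$ does not depend on the word chosen for $w$.

Let $\chi$ take the value $1$ on true statements and $0$ on false ones. In
the following lemma, it is known from \cite[Section 3.3]{BJ} that the left
side is at least $1$, with equality if $a$ has full support in $W_w$.

\begin{lemma}
\label{lem:signs}
If $w = atb$ is a reduced factorization of $w \in \nc_W$ with $t \in T$,
then
\[ \chi(a \lhd at) + \chi(b \lhd tb) \ = \ 1 + \chi(ab \lhd w). \]
\end{lemma}
\begin{proof}
Let $t = t_\beta$ with $\beta$ positive. Apply (\ref{eq:test}) to $at$ with
the root $\beta$, and to $tb$ and $w$ with the root $b^{-1}\beta$. The
three images are $-a\beta$, $-\beta$ and $-a\beta$, so
\begin{align*}
a \lhd at \quad &\Longleftrightarrow \quad \text{$a\beta$ is positive}, \\
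b \lhd tb \quad &\Longleftrightarrow \quad
   \text{$b^{-1}\beta$ is positive}, \\
ab \lhd w \quad &\Longleftrightarrow \quad
   \text{$a\beta$ and $b^{-1}\beta$ have the same sign}.
\end{align*}
It remains to show that $a\beta$ and $b^{-1}\beta$ are not both negative.
Suppose they have the same sign. Then $ab = w_{(i)}$ for some $i$, and
hence $a, b \preceq w_{(i)}$. Since $V_w = V_a + \mathbb{R}\beta + V_b$,
the $\delta_i$-coordinate of $\beta$ is nonzero, and thus positive. By
(\ref{eq:coord}) both $a\beta$ and $b^{-1}\beta$ are positive.
\end{proof}

\subsection{The product rule.}
The functions from $\nc_W$ to the polynomial ring $\mathbb{Q}[p,q,z]$ form
an associative algebra under the convolution
\[ (f*g)(w) \ = \sum_{w = ab \ \text{reduced}} f(a) \, g(b), \]
whose unit is the indicator function of $\{1\}$. Let $e$ be the indicator
function of $T$, and define
\[ (Df)(w) \ = \ \sum_{u \lhd w} f(u). \]

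\begin{proposition}
\label{prop:rule}
For all $f$ and $g$ we have
\[ D(f*g) \ = \ (Df)*g + f*(Dg) - f*e*g. \]
\end{proposition}
\begin{proof}
Multiply the identity of Lemma \ref{lem:signs} by $f(a)g(b)$ and sum over
the reduced factorizations $w = atb$ with $t \in T$. The four terms give,
in order, the values at $w$ of $(Df)*g$, $f*(Dg)$, $f*e*g$ and $D(f*g)$.
For the last one, note that each reduced factorization $u = ab$ of an
element $u \lhd w$ occurs exactly once, with $t = b(u^{-1}w)b^{-1}$.
\end{proof}

For $v \in \{p,q,z\}$ let $\zeta_v(w) = v^{r(w)}$. By the definition of the
M\"obius function, the convolution inverse of $\zeta_q$ is
$\zeta_q^{-1}(w) = \mu(1,w) \, q^{r(w)}$. Set
\[ Q \ = \ \zeta_p * \zeta_q^{-1} * \zeta_z, \qquad
   Q^0 \ = \ Q|_{q=0} \ = \ \zeta_p * \zeta_z. \]
For $a \preceq b$, left multiplication by $a$ is an isomorphism from
$[1,a^{-1}b]$ to $[a,b]$, since comparable pairs in either interval
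correspond to reduced factorizations of $a^{-1}b$ into three factors.
Therefore
\begin{equation}
Q(w) \ = \sum_{a \preceq b \preceq w} \mu(a,b) \,
p^{r(a)} q^{r(b)-r(a)} z^{r(w)-r(b)}.
\label{eq:Q}
\end{equation}
This depends only on the poset $[1,w]$, so $Q$ takes equal values on
conjugate elements.

Let $\partial = \partial/\partial p + \partial/\partial q +
\partial/\partial z$, acting on functions through their values.

\begin{corollary}
\label{cor:rec}
We have
\begin{align}
\partial Q(\gamma) \ &= \ \sum_{i=1}^n Q(\gamma_{(i)}),
\label{eq:rec1} \\
\partial Q^0(\gamma) \ &= \ \sum_{i=1}^n Q^0(\gamma_{(i)}) +
\sum_{t \in T} Q^0(t\gamma).
\label{eq:rec2}
\end{align}
\end{corollary}
\begin{proof}
Let $\nabla = \partial - D$. Exactly $r(w)$ elements $u$ satisfy $u \lhd
w$, all of rank $r(w)-1$, so $\nabla \zeta_v = 0$. Subtracting Proposition
\ref{prop:rule} from the Leibniz rule for $\partial$ thus gives
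\begin{equation}
\nabla(\zeta_v * g) \ = \ \zeta_v * (\nabla g + e*g).
\label{eq:nabla}
\end{equation}
Take $g = \zeta_q^{-1} * \zeta_z$. For $v=q$ the left side is $\nabla
\zeta_z = 0$, so $\nabla g + e*g = 0$. For $v=p$ we then get $\nabla Q =
0$, which proves (\ref{eq:rec1}).

Next take $g = \zeta_z$ and $v=p$, to get $\nabla Q^0 = \zeta_p * e *
\zeta_z$. The substitution $t' = ata^{-1}$ turns the reduced factorizations
$\gamma = atb$ into the reduced factorizations $\gamma = t'ab$. Since every
reflection lies below $\gamma$, this shows that $(\zeta_p * e *
\zeta_z)(\gamma) = \sum_{t' \in T} Q^0(t'\gamma)$, which proves
(\ref{eq:rec2}).
\end{proof}

\subsection{The cluster complex.}
Let $\Phi_i$ consist of the roots whose $\alpha_i$-coordinate is zero. The
element $\gamma_{(i)}$, obtained by omitting $t_{\alpha_i}$ from $\gamma$,
plays the role of $\gamma$ for $\Phi_i$. Define involutions $\tau_+$ and
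$\tau_-$ of $\Phi_{\ge -1}$ by
\[ \tau_\pm(\alpha) \ = \ \begin{cases}
\alpha, & \text{if $\alpha \in -\Pi_\mp$,} \\
\gamma_\pm \alpha, & \text{otherwise.} \end{cases} \]
\emph{Compatibility} is the unique symmetric relation between distinct
elements of $\Phi_{\ge -1}$ which is invariant under $\tau_+$ and $\tau_-$
and for which $-\alpha_i$ is compatible with $\beta$ exactly when $\beta
\in \Phi_i$. The faces of $\Delta(\Phi)$ are the sets of pairwise
compatible roots; see \cite[Section 3]{FZ}, and \cite[Section 5.3]{FR1},
\cite{FR2} for noncrystallographic $\Phi$. For reducible $\Phi$ this gives
the join of the complexes of the components.

The \emph{link} $\lk(\alpha)$ of a vertex $\alpha$ consists of the sets
$\sigma \setminus \{\alpha\}$ with $\alpha \in \sigma \in \Delta(\Phi)$.
One of the first properties of the cluster complex \cite[Proposition
3.5(3)]{FZ} is that
\begin{equation}
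\lk(-\alpha_i) \ = \ \Delta(\Phi_i).
\label{eq:link}
\end{equation}
For completeness it is derived from the definition in Remark
\ref{rem:link}.

\begin{lemma}
\label{lem:rotate}
For each $\alpha \in \Phi_{\ge -1}$ there is an index $i$ such that
$\lk(\alpha)$ is isomorphic to $\Delta(\Phi_i)$ and $t_\alpha \gamma$ is
conjugate to $\gamma_{(i)}$. For $\alpha = -\alpha_j$ one may take $i=j$.
\end{lemma}
\begin{proof}
The last assertion follows from (\ref{eq:link}), because $\gamma_{(j)}$
equals $t_{\alpha_j}\gamma$ or $\gamma t_{\alpha_j}$. The automorphism
$\tau_- \tau_+$ of $\Delta(\Phi)$ sends a positive root $\alpha$ to
$-\alpha$ if $\alpha \in \Pi_+$, and to $\gamma^{-1}\alpha$ otherwise.
Neither move changes the conjugacy class of $t_\alpha \gamma$. By
(\ref{eq:orbit}), finitely many such moves take $\alpha$ into $-\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{proof}

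Consider the polynomials
\begin{align*}
P(\Phi) \ &= \ \sum_{k,\ell} f_{k,\ell} \, (p-q)^k \, p^\ell \,
(z-p)^{n-k-\ell}, \\
P^0(\Phi) \ &= \ P(\Phi)|_{q=0} \ = \sum_{\sigma \in \Delta(\Phi)}
p^{|\sigma|} (z-p)^{n-|\sigma|}.
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At $(p,q,z) = (y,-x,1)$ the polynomial $P(\Phi)$ becomes the left side of
(\ref{eq:main}) and, by (\ref{eq:Q}), $Q(\gamma)$ becomes the right side.
We show by induction on $n$ that
\[ E(p,q,z) \ = \ P(\Phi) - Q(\gamma) \]
is zero. For $n=0$ both terms equal $1$. Let $n \ge 1$, so that $P(\Phi_i)
= Q(\gamma_{(i)})$ for all $i$ by induction.

The operator $\partial$ kills $p-q$ and $z-p$. Applying it to $P(\Phi)$
therefore amounts to deleting a negative vertex from a face in all possible
ways. By (\ref{eq:link}) and (\ref{eq:rec1}),
\[ \partial P(\Phi) \ = \ \sum_{i=1}^n P(\Phi_i) \ = \
   \sum_{i=1}^n Q(\gamma_{(i)}) \ = \ \partial Q(\gamma). \]
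In the same way, applying $\partial$ to $P^0(\Phi)$ deletes an arbitrary
vertex. By Lemma \ref{lem:rotate}, the induction hypothesis and
(\ref{eq:rec2}),
\begin{align*}
\partial P^0(\Phi) \ &= \sum_{\alpha \in \Phi_{\ge -1}} \
\sum_{\sigma \in \lk(\alpha)} p^{|\sigma|} (z-p)^{n-1-|\sigma|}
\ = \sum_{\alpha \in \Phi_{\ge -1}} Q^0(t_\alpha \gamma) \\
&= \ \sum_{i=1}^n Q^0(\gamma_{(i)}) + \sum_{t \in T} Q^0(t\gamma)
\ = \ \partial Q^0(\gamma).
\end{align*}
Thus $\partial$ kills both polynomials $E(p,q,z)$ and $E(p,0,z)$. Each of
them is therefore unchanged when the same quantity is subtracted from all
of its variables, and so
\[ E(p,q,z) \ = \ E(p-q,0,z-q) \ = \ E(0,0,z-p). \]
The last expression vanishes, because $P(\Phi)$ and $Q(\gamma)$ both reduce
to $z^n$ at $p=q=0$.
\end{proof}

\begin{remark}
\label{rem:link}
Here is a direct proof of (\ref{eq:link}). We must check that two elements
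of $\Phi_{\ge -1} \cap \Phi_i$ are compatible in $\Phi$ if and only if they
are compatible in $\Phi_i$. This is clear if one of them is negative. For
$u \in V$ write $u = u_+ + u_-$, with $u_\pm$ in the span of $\Pi_\pm$, and
put $\omega(u,v) = \langle u_-, v_+ \rangle - \langle u_+, v_- \rangle$. It
suffices to show that distinct positive roots $\alpha, \beta$ are
compatible if and only if
\begin{equation}
\langle \alpha, \beta \rangle \ \ge \ |\omega(\alpha,\beta)|,
\label{eq:crit}
\end{equation}
since this condition is the same in $\Phi$ and in $\Phi_i$. (It is a
numerical form of the quiver criterion of \cite{MRZ}, and $\omega$ is, up
to a scalar, the skew form used in \cite{RS}.)

We have $(\gamma_+ u)_- = u_-$ and $(\gamma_+ u)_+ = -u_+ - 2\pi u_-$,
where $\pi$ is the orthogonal projection onto the span of $\Pi_+$. Hence
$\gamma_+$, and likewise $\gamma_-$, changes the sign of $\omega$ and
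preserves (\ref{eq:crit}). As long as neither root is simple, $\tau_+$ and
$\tau_-$ act on the pair as $\gamma_+$ and $\gamma_-$ and keep both roots
positive. Applying them alternately and using (\ref{eq:orbit}), we may
assume that one root is simple, and by symmetry that $\alpha \in \Pi_+$.
Then $\omega(\alpha,\beta) = -\langle \alpha, \beta_- \rangle \ge 0$, so
\[ \langle \alpha, \beta \rangle - |\omega(\alpha,\beta)| \ = \
   \langle \alpha, \beta_+ + 2\beta_- \rangle \ = \
   -\langle \alpha, (\tau_+\beta)_+ \rangle. \]
The $\alpha$-coordinate of $\tau_+\beta \in \Phi_{\ge -1} \setminus
\{-\alpha\}$ is nonnegative. So (\ref{eq:crit}) holds exactly when this
coordinate is zero, that is, when $\tau_+\beta$ is compatible with $-\alpha
= \tau_+\alpha$. \qed
\end{remark}

\end{document}
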